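\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\con}{\mathbf{C}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\sphere}{\mathcal{S}^{d-1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dif}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\begin{document}

\title{On the density of radial basis functions\\ without polynomial terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hangelbroek and Levesley asked which radial functions have the following property: on every ball, the translates centered in that ball span a dense set of continuous functions. We answer this for conditionally positive definite functions of order $m$ on $\RR^d$ with $2m<d$. The property holds exactly when the function is not mean periodic, which is an explicit condition on the support of its Fourier transform. The same is true for every $m$ under a smoothness assumption. Both the bound on the order and the smoothness exponent are sharp. Without them, a function that is not mean periodic has at most finitely many exceptional radii.

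We also show that on any compact set, density makes interpolation without polynomial terms uniquely solvable at all sufficiently dense point sets. For kernels of Sobolev type we determine when this interpolation is stable. For the powers $r^\beta$, $\beta$ not an even integer, it is stable on every compact set of positive measure.
\end{abstract}

\section{Introduction}

Radial functions such as $r^3$ and $r^2\log r$ are customarily used together with polynomials of low degree. The reason is algebraic. Their interpolation matrices are definite on the vectors that annihilate those polynomials, but on the whole space they are indefinite and can be singular. This article asks whether the polynomials contribute anything to the approximation.

\begin{definition}
Let $\Phi\in\con(\RR^d)$ be real and even, and let $\Omega\subset\RR^d$ be compact. The set $A(\Omega,\Phi):=\{\Phi(\cdot-y)\mid y\in\Omega\}$ is \emph{fundamental} if its span is dense in $\con(\Omega)$. The function $\Phi$ is \emph{mean periodic} if $\Phi*\mu=0$ on $\RR^d$ for some nonzero, compactly supported measure $\mu$.
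\end{definition}

Write $\ball(\rho)$ for the closed ball of radius $\rho$ about the origin. Hangelbroek and Levesley \cite{HL} proved that $A(\ball(1),\Phi)$ is fundamental when $\Phi$ is a polyharmonic spline $\phi_{d,k}$, the fundamental solution of $\Delta^k$ with $k>d/2$. The planar thin plate spline had been treated in \cite{Hang}. Their purpose was to learn when good approximation requires a polynomial term, and they ended with this problem:
\begin{equation}\label{problem}
\text{For which radial $\Phi$ is $A(\ball(\rho),\Phi)$ fundamental for every $\rho>0$?}
\end{equation}

The difficulty is that the centers may not leave the ball. If they range over $\RR^d$, one has the problem studied by Pinkus \cite{Pinkus}, and by the Hahn--Banach theorem density on all balls means precisely that $\Phi$ is not mean periodic. Jackson \cite{Jackson} treated homogeneous functions with centers in a neighborhood of $\Omega$. For centers in $\Omega$ itself, the general results of Brown \cite{Brown} and of Cheney and Light \cite[Chapter 18]{CL} concern positive definite functions and certain functions of order one.

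We consider all orders. Recall that $\Phi$ is \emph{conditionally positive definite of order $m$} if $\sum_{x,y}a_xa_y\Phi(x-y)\ge0$ whenever the finite sum $\sum_x a_x\delta_x$ annihilates $\Pi_{m-1}$, the polynomials of degree less than $m$. Away from the origin, the Fourier transform of such a function is a positive measure $\sigma$. Our main result, Theorem~\ref{main}, states that if $\Phi$ is radial and
\begin{equation}\label{moment}
\int_{|\xi|\ge1}|\xi|^{2m+1-d}\,\dif\sigma(\xi)<\infty,
\end{equation}
then $\Phi$ has the property in (\ref{problem}) if and only if it is not mean periodic. In other words, confining the centers costs nothing. Condition (\ref{moment}) is automatic when $2m<d$. For every pair with $2m\ge d$, Theorem~\ref{sharp} shows that the exponent cannot be lowered. Even without (\ref{moment}), at most $\dim\Pi_{m-1}$ radii are exceptional (Corollary~\ref{nested}).

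We also treat interpolation. Micchelli \cite{Mic} showed, by counting eigenvalues, that the matrices $(|x-y|^\beta)$ are invertible for $0<\beta<2$. This fails for $r^3$ in the plane. For thin plate splines, invertibility is known to hold almost surely at random points \cite{BSV}. We obtain deterministic results for all orders. Fundamentality on $\Omega$ implies that the matrix is invertible for \emph{every} sufficiently dense subset of $\Omega$ (Theorem~\ref{solvable}). For polyharmonic splines on any compact set with an interior point, interpolation without polynomials is stable in the natural Sobolev norm, always if $d$ is odd, and for all but finitely many dilates of the set if $d$ is even (Theorems~\ref{stable} and~\ref{powers}). At the exceptional dilates the polynomial term is really needed.

Two ideas are involved. The first is to follow the number of negative eigenvalues as the set grows. This is modeled on Smale's index theorem \cite{Smale}, and the linear algebra is that of functions with finitely many negative squares \cite{Sasvari}. The exceptional dilates correspond to the degenerate scales of boundary integral equations \cite{CD,Munnier}. The second idea is that an $m$th derivative of an annihilating measure kills $\Pi_{m-1}$, and so has positive energy, although formally its energy is zero. Taken literally, this argument requires $2m$ derivatives of $\Phi$. On a ball, rotational symmetry makes up for $d-1$ of them.

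\section{Density in $\con(\Omega)$}

In this section we introduce the energy form and bound the codimension of the span by a jump in its index. We then apply the bound to interpolation. Throughout, $\Phi$ is continuous, real, even and conditionally positive definite of order $m\ge0$, and $N:=\dim\Pi_{m-1}$. It need not be radial until Section~\ref{balls}.

\subsection{The energy form}

Let $\M$ denote the real, compactly supported measures, $\M(\Omega)$ those supported in $\Omega$, and $\M_m$ those that annihilate $\Pi_{m-1}$. Put
$$
[\mu,\nu]:=\iint\Phi(x-y)\,\dif\mu(x)\,\dif\nu(y),\qquad
\N(\Omega):=\{\mu\in\M(\Omega)\mid \Phi*\mu=0\text{ on }\Omega\}.
$$
By the Hahn--Banach theorem, the closed span of $A(\Omega,\Phi)$ has codimension $\dim\N(\Omega)$ in $\con(\Omega)$. We write $\widehat\mu(\xi)=\int e^{-ix\cdot\xi}\,\dif\mu(x)$.

\begin{proposition}[From {\cite[Chapter II, \S4.4]{GV}} and {\cite[\S2]{MN}}]
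The function $\Phi$ is a tempered distribution. On $\RR^d\setminus\{0\}$, $(2\pi)^{-d}\widehat\Phi$ is a positive measure $\sigma$ with $\int\min(|\xi|^{2m},1)\,\dif\sigma<\infty$. For every test function $\nu\in\M_m$,
\begin{equation}\label{energy}
[\nu,\nu]=\int|\widehat\nu|^2\,\dif\sigma+Q(\nu),
\end{equation}
where $Q$ is a nonnegative quadratic form in the moments of $\nu$ of order $m$.
\end{proposition}

Mollifying shows that $[\mu,\mu]\ge0$ for all $\mu\in\M_m$. Fix an even test function $\psi\ge0$ with integral $1$, supported in $\ball(1)$, and set
$$
g_\epsilon:=\partial_1^m\bigl(\epsilon^{-d}\psi(\cdot/\epsilon)\bigr),\qquad
\widehat{g_\epsilon}(\xi)=(i\xi_1)^m\widehat\psi(\epsilon\xi).
$$
If $\mu$ is a nonzero, real, compactly supported distribution, then $g_\epsilon*\mu$ is a test function in $\M_m$. It is nonzero, because its Fourier transform is a product of nonzero entire functions.

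\begin{lemma}\label{periodic}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\Phi$ is mean periodic.
\item[(b)] The Fourier transform of some nonzero $\mu\in\M$ vanishes on $\supp\sigma$.
\item[(c)] $[\mu,\mu]=0$ for some nonzero $\mu\in\M_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\Phi*\mu=0$, then $\nu=g_1*\mu$ has $[\nu,\nu]=0$, so $\widehat\nu$ vanishes on $\supp\sigma$ by (\ref{energy}). If $\mu$ is as in (b), both terms of (\ref{energy}) vanish for $\nu=\partial_1g_1*\mu$. If $\mu$ is as in (c), the Cauchy--Schwarz inequality gives $[\mu,\nu]=0$ for all $\nu\in\M_m$. Letting $\nu$ run through the translates of $g_1$, we get $\Phi*(g_1*\mu)=0$.
\end{proof}

\begin{lemma}\label{local}
Suppose $\Phi$ is not mean periodic. If $\mu$ is a real, compactly supported distribution and $\Phi*\mu$ vanishes in a neighborhood of $\supp\mu$, then $\mu=0$.
\end{lemma}
\begin{proof}
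Let $\nu=g_\epsilon*\mu$. For small $\epsilon$, the function $\Phi*\nu=g_\epsilon*(\Phi*\mu)$ vanishes on $\supp\nu$, so $[\nu,\nu]=0$. Lemma~\ref{periodic} gives $\nu=0$, and hence $\mu=0$.
\end{proof}

\subsection{Counting negative eigenvalues}

The \emph{index} $\kappa(\Omega)$ is the largest dimension of a subspace of $\M(\Omega)$ on which $[\cdot,\cdot]$ is negative definite. It is invariant under translation and increases with $\Omega$. Since such a subspace meets $\M_m$ only in $0$, we have $\kappa(\Omega)\le N$. For a finite set $X$, $\kappa(X)$ is the number of negative eigenvalues of the matrix
$$\Phi_X:=\bigl(\Phi(x-y)\bigr)_{x,y\in X},$$
and $\N(X)$ is the kernel of this matrix.

\begin{lemma}\label{finite}
For every compact $\Omega$ there are a finite set $Y\subset\Omega$ and an $\epsilon>0$ such that $\kappa(Z)\ge\kappa(\Omega)$ whenever the compact set $Z$ has a point within $\epsilon$ of each point of $Y$.
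\end{lemma}
\begin{proof}
Take $\kappa(\Omega)$ measures on $\Omega$ with a negative definite Gram matrix. Partition $\Omega$ into small pieces and move the mass of each piece to one of its points. These points form $Y$. Since $\Phi$ is uniformly continuous on bounded sets, the Gram matrix changes little and stays negative definite. The same is true when each point of $Y$ is moved by at most $\epsilon$.
\end{proof}

\begin{lemma}\label{algebra}
Let $\Omega\subset\Omega'$ be compact. If $\mu_1,\dots,\mu_n\in\N(\Omega)$ and the functions $\Phi*\mu_i$ are linearly independent on $\Omega'$, then $\kappa(\Omega')\ge\kappa(\Omega)+n$.
\end{lemma}
\begin{proof}
Choose $\nu_j\in\M(\Omega')$ with $[\mu_i,\nu_j]=\delta_{ij}$, and a negative definite subspace $L\subset\M(\Omega)$ of dimension $\kappa(\Omega)$. The $\mu_i$ are orthogonal to $L$ and to one another, and $[\mu_i,\mu_i]=0$. We may therefore subtract from each $\nu_j$ its projection on $L$ without changing $[\mu_i,\nu_j]$. The measures $\nu_j-t\mu_j$ are then orthogonal to $L$. Their Gram matrix is $([\nu_i,\nu_j]-2t\delta_{ij})$, which is negative definite for large $t$.
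\end{proof}

\begin{theorem}\label{index}
Suppose $\Phi$ is not mean periodic. If the compact set $\Omega$ lies in the interior of the compact set $\Omega'$, then
$$\dim\N(\Omega)\le\kappa(\Omega')-\kappa(\Omega).$$
\end{theorem}
\begin{proof}
By Lemma~\ref{local}, the map $\mu\mapsto(\Phi*\mu)|_{\Omega'}$ is injective on $\N(\Omega)$. Apply Lemma~\ref{algebra}.
\end{proof}

\begin{corollary}\label{nested}
Suppose $\Phi$ is not mean periodic.
\begin{enumerate}
\item[(a)] If $(\Omega_\rho)$ are compact sets and $\Omega_\rho$ lies in the interior of $\Omega_{\rho'}$ whenever $\rho<\rho'$, then $\sum_\rho\dim\N(\Omega_\rho)\le N$. In particular, $A(\ball(\rho),\Phi)$ fails to be fundamental for at most $N$ radii.
\item[(b)] There are a finite set $Y$ and an $\epsilon>0$ such that $\N(\Omega)=\{0\}$ for every compact $\Omega$ that has a point within $\epsilon$ of each point of some translate of $Y$.
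\end{enumerate}
\end{corollary}
\begin{proof}
For (a), add the inequalities of Theorem~\ref{index} along any finite increasing sequence of parameters, using a large ball at the last step. For (b), apply Lemma~\ref{finite} to a set of largest possible index. Then $\kappa(\Omega)$ is also largest possible, and Theorem~\ref{index} applies with $\Omega'$ a large ball.
\end{proof}

\subsection{Interpolation without polynomials}

For a finite set $X\subset\Omega$, let $h_X:=\max_{y\in\Omega}\dist(y,X)$ be the fill distance and let $S_X$ be the span of $A(X,\Phi)$. When $\Phi_X$ is invertible, $J_Xf$ denotes the element of $S_X$ that agrees with $f$ on $X$.

\begin{theorem}\label{solvable}
If $A(\Omega,\Phi)$ is fundamental, there is an $h_0>0$ such that $\Phi_X$ is invertible for every finite $X\subset\Omega$ with $h_X<h_0$.
\end{theorem}
\begin{proof}
Let $h_0$ be the $\epsilon$ of Lemma~\ref{finite}, so that $\kappa(X)=\kappa(\Omega)$. If $\mu\in\N(X)$, Lemma~\ref{algebra} forces $\Phi*\mu=0$ on $\Omega$. Thus $\mu\in\N(\Omega)=\{0\}$.
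\end{proof}

To discuss stability, we say that $\Phi$ is of \emph{Sobolev type} $s>d/2$ if, outside some ball, $\sigma$ has a density comparable to $|\xi|^{-2s}$. Such a function is not mean periodic, by Lemma~\ref{periodic}. It can be written as $\Phi_0+\Phi_1$, where $\widehat{\Phi_0}$ is comparable to $(1+|\xi|^2)^{-s}$ on all of $\RR^d$ and $\Phi_1$ is smooth.

Let $H^s(\Omega)$ be the space of restrictions of $H^s(\RR^d)$ to $\Omega$, with the quotient norm. Its dual is the closed span $\HH(\Omega)$ of $\{\delta_x\mid x\in\Omega\}$ in $H^{-s}(\RR^d)$, and this contains $\M(\Omega)$. The energy form of $\Phi_0$ is an equivalent inner product on $\HH(\Omega)$, whose norm we denote by $\|\cdot\|$. The form of $\Phi_1$ is compact. So $[\cdot,\cdot]$ extends to $\HH(\Omega)$ as a compact perturbation of the inner product, and $\mu\mapsto\Phi*\mu$ is bounded from $\HH(\Omega)$ to $H^s(\Omega)$. Define
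$$\N_s(\Omega):=\{\mu\in\HH(\Omega)\mid\Phi*\mu=0\text{ on }\Omega\}\supset\N(\Omega).$$

\begin{theorem}\label{stable}
Let $\Phi$ be of Sobolev type $s$ and let $\Omega$ be compact.
\begin{enumerate}
\item[(a)] If $\N_s(\Omega)=\{0\}$, there are $h_0,C>0$ such that, whenever $h_X<h_0$, the matrix $\Phi_X$ is invertible and
$$\|f-J_Xf\|_{H^s(\Omega)}\le C\inf_{u\in S_X}\|f-u\|_{H^s(\Omega)}$$
for all $f\in H^s(\Omega)$. The right side tends to $0$ with $h_X$.
\item[(b)] If $\N_s(\Omega)\ne\{0\}$, the span of $A(\Omega,\Phi)$ is not dense in $H^s(\Omega)$.
\item[(c)] Theorem~\ref{index} and Corollary~\ref{nested} hold with $\N_s$ in place of $\N$.
\end{enumerate}
\end{theorem}
\begin{proof}
The annihilator of $A(\Omega,\Phi)$ in $\HH(\Omega)$ is $\N_s(\Omega)$. This proves (b). Since $x\mapsto\delta_x$ is continuous into $\HH(\Omega)$, it also proves the last sentence of (a).

For the rest of (a) we use the standard compactness argument for Galerkin methods. We claim that there are $h_0,c>0$ such that
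\begin{equation}\label{infsup}
\sup\bigl\{[\mu,\nu]\bigm|\nu\in\M(X),\ \|\nu\|\le1\bigr\}\ge c\|\mu\|
\qquad(\mu\in\M(X),\ h_X<h_0).
\end{equation}
Otherwise there are sets $X_n$ with $h_{X_n}\to0$ and unit vectors $\mu_n\in\M(X_n)$ for which the supremum tends to $0$. We may assume that $\mu_n$ converges weakly to some $\mu$. Each $\delta_x$ with $x\in\Omega$ is a norm limit of $\delta_{x_n}$ with $x_n\in X_n$. Hence $[\mu,\delta_x]=0$, and so $\mu=0$. By compactness, $[\mu_n,\mu_n]=\|\mu_n\|^2+o(1)\to1$, a contradiction.

By (\ref{infsup}), $\Phi_X$ is invertible. If $J_Xf=\Phi*\mu$, then $[\mu,\nu]=\int f\,\dif\nu$ for $\nu\in\M(X)$, so $\|\mu\|\le C\|f\|_{H^s(\Omega)}$. The projections $J_X$ are thus uniformly bounded on $H^s(\Omega)$, and the estimate follows.

For (c), note that Lemma~\ref{local} applies to distributions and that the proof of Lemma~\ref{algebra} works unchanged in $\HH(\Omega')$. The index on $\HH(\Omega')$ is $\kappa(\Omega')$, because measures are dense and the form is continuous.
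\end{proof}

Suppose $\Omega$ is the closure of a bounded Lipschitz domain. A function $u\in H^s(\Omega)$ that vanishes on $X$ satisfies $\|u\|_{L_p(\Omega)}\le Ch_X^{s-d(1/2-1/p)_+}\|u\|_{H^s(\Omega)}$ for $1\le p\le\infty$ and small $h_X$; see \cite{ALT}. In case (a) we therefore obtain
$$\|f-J_Xf\|_{L_p(\Omega)}\le Ch_X^{s-d(1/2-1/p)_+}\|f\|_{H^s(\Omega)}.$$
These are the classical orders for interpolation \emph{with} polynomial terms. No separation of the points is assumed.

\subsection{Powers and polyharmonic splines}

Let $\beta>0$ not be an even integer, and let $j\ge1$ be an integer. The functions
$$(-1)^{\lceil\beta/2\rceil}|x|^\beta\qquad\text{and}\qquad(-1)^{j+1}|x|^{2j}\log|x|$$
are conditionally positive definite of orders $\lceil\beta/2\rceil$ and $j+1$. Their measures $\sigma$ are positive multiples of $|\xi|^{-d-\beta}\,\dif\xi$ and $|\xi|^{-d-2j}\,\dif\xi$ \cite[Chapter 8]{Wendland}. Both are of Sobolev type. The polyharmonic splines belong to the first family when $d$ is odd, and to the second when $d$ is even.

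\begin{theorem}\label{powers}
Let $\Omega\subset\RR^d$ be compact.
\begin{enumerate}
\item[(a)] For $|x|^\beta$, we have $\N_s(\Omega)=\{0\}$ whenever $\Omega$ has positive measure.
\item[(b)] For $|x|^{2j}\log|x|$, if $\Omega$ has an interior point, then $\N_s(\rho\Omega)=\{0\}$ for all but finitely many $\rho>0$.
\end{enumerate}
On all these sets the translates are fundamental and Theorem~\ref{stable}(a) applies.
\end{theorem}
\begin{proof}
(a) Take $Y$ and $\epsilon$ from Corollary~\ref{nested}(b), in its version for $\N_s$. If $x_0$ is a point of density of $\Omega$ and $t$ is large, then $t(\Omega-x_0)$ has a point within $\epsilon$ of each point of $Y$. Since $|x|^\beta$ is homogeneous, the vanishing of $\N_s$ is unaffected by dilation.

(b) After rescaling, $\N_s(\rho\Omega)$ is the kernel of an operator $T+(\log\rho)K$ on $\HH(\Omega)$. Here $T$ is the identity plus a compact operator, and $K$, which comes from the polynomial $|x-y|^{2j}$, has finite rank. For large $\rho_0$, the set $\rho_0\Omega$ contains a translate of the set $Y$ of Corollary~\ref{nested}(b), so $T_0=T+(\log\rho_0)K$ is invertible. The exceptional values of $\log(\rho/\rho_0)$ are the zeros of the polynomial $\lambda\mapsto\det(I+\lambda T_0^{-1}K)$, which equals $1$ at $\lambda=0$.
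\end{proof}

\begin{example}\rm
Let $2<\beta<4$, so that $N=d+1$. For the vertices and the center of a regular simplex, the matrix $(|x-y|^\beta)$ has $d+1$ negative eigenvalues. Indeed, it is a negative multiple of the identity on the vectors that are supported on the vertices and have sum zero, and on the orthogonal plane its determinant is negative. By Theorem~\ref{index}, the matrix $(|x-y|^\beta)$ is invertible for every finite set that contains $d+2$ points of approximately this shape, at any scale and in any position.
\end{example}

\begin{example}\rm
Let $\Phi(x)=|x|^2\log|x|$ in the plane, so that $N=3$ and $s=2$. Let $\varsigma$ be the uniform probability measure on the circle $|x|=\rho$. Inside the circle $\Phi*\varsigma$ is radial and biharmonic. Evaluating it and its Laplacian at $0$ gives
$$\Phi*\varsigma(x)=\rho^2\log\rho+(1+\log\rho)|x|^2 .$$
So $\partial_1\varsigma,\partial_2\varsigma\in\N_2(\ball(1/e))$. On this disk, every combination of translates has a gradient with mean zero on the boundary. The function $x_1$ cannot be approximated in $H^2$ or in $\con^1$, and here the polynomial term is needed.

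Two distinct points at a distance less than $1$ have index $1$. By Theorem~\ref{stable}(c), it follows that $\kappa(\ball(1/e))=1$ and that $\kappa(\ball(\rho))=3$ for $\rho>1/e$. Hence $\N_2(\Omega)=\{0\}$ if $\Omega$ contains a disk of radius greater than $1/e$. The same holds if $\Omega$ has at least two points and lies in an open disk of radius $1/e$. This radius is familiar from the biharmonic single layer potential; compare \cite{CD,Munnier}.
\end{example}

\section{Density in $\con(\ball(\rho))$}\label{balls}

From now on $\Phi$ is radial. Corollary~\ref{nested} leaves finitely many radii in doubt, and at such a radius the index may well jump. We show that under (\ref{moment}) the jump cannot be caused by a measure.

\subsection{Separation of variables}

Let $\dif\omega$ be the uniform probability measure on the unit sphere $\sphere$. For $d=1$ the sphere is $\{\pm1\}$, and its harmonics are $1$ and $x$.

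\begin{lemma}\label{separate}
If $\N(\ball(\rho))\neq\{0\}$, then it contains a nonzero measure $\mu$ of the form
\begin{equation}\label{product}
\int f\,\dif\mu=\int_{[0,\rho]}\int_{\sphere}f(r\omega)P(\omega)\,\dif\omega\,\dif\tau(r),
\end{equation}
where $P$ is a homogeneous harmonic polynomial and $\tau$ is a finite signed measure.
\end{lemma}
\begin{proof}
Let $0\ne\nu\in\N(\ball(\rho))$. Polynomials are dense in $\con(\ball(\rho))$, so $\int|y|^{2i}P(y)\,\dif\nu(y)\ne0$ for some $i\ge0$ and some homogeneous harmonic $P$, of degree $\ell$ say. Let $\tau$ be the image of $P(y/|y|)\,\dif\nu(y)$ under $y\mapsto|y|$. At $y=0$ we read $P(y/|y|)$ as the mean of $P$ over the sphere. Then $\int r^{2i+\ell}\,\dif\tau\neq0$, so the measure $\mu$ defined by (\ref{product}) is nonzero.

By the Funk--Hecke formula,
$$\int_{\sphere}\Phi(r\omega-r'\omega')P(\omega)\,\dif\omega=\Phi_\ell(r,r')P(\omega'),$$
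where $\Phi_\ell$ is symmetric, and $\Phi_\ell(r,0)=0$ if $\ell\ge1$. For $r\le\rho$ it follows that
$$\Phi*\mu(r\omega')=P(\omega')\int\Phi_\ell(r,r')\,\dif\tau(r')=P(\omega')\int_{\sphere}(\Phi*\nu)(r\omega)P(\omega)\,\dif\omega=0.\qedhere$$
\end{proof}

The Fourier transform of $P\,\dif\omega$ is a constant multiple of $P(\xi/|\xi|)\,|\xi|^{1-d/2}J_{\ell+d/2-1}(|\xi|)$. Consequently, the restriction $\mu_1$ of the measure (\ref{product}) to $\{|x|>\rho/2\}$ satisfies
\begin{equation}\label{decay}
|\widehat{\mu_1}(\xi)|^2\le C(1+|\xi|)^{1-d}.
\end{equation}

\subsection{Balls of arbitrary radius}

We come to the main theorem.

\begin{theorem}\label{main}
Let $\Phi$ be continuous, radial and conditionally positive definite of order $m$ on $\RR^d$. Suppose that $2m<d$ or, more generally, that (\ref{moment}) holds. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $A(\ball(\rho),\Phi)$ is fundamental for every $\rho>0$.
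\item[(ii)] $\Phi$ is not mean periodic.
\item[(iii)] No nonzero entire function of exponential type, bounded on $\RR$, vanishes on the set $\{|\xi|\mid\xi\in\supp\sigma\}$.
\end{enumerate}
\end{theorem}

Condition (iii) holds, for instance, when this set of radii has a finite accumulation point. The equivalence of (ii) and (iii) does not use (\ref{moment}).

\begin{proof}
The support of $\sigma$ is a union of spheres. Suppose $\Phi$ is mean periodic, and take $\mu$ as in Lemma~\ref{periodic}(b). Restricting $\widehat\mu$ to a line through the origin on which it is not identically zero, we see that (iii) fails. Conversely, suppose a function $a$ violates (iii). Multiplying by $a(-z)$ and by the conjugate functions, we may take $a$ even, and real on $\RR$. By the Paley--Wiener--Schwartz theorem, $a(|\xi|)$ is the Fourier transform of a real, compactly supported distribution. Mollifying it gives Lemma~\ref{periodic}(b). Thus (ii) and (iii) are equivalent.

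If $\Phi*\mu=0$ with $\mu\neq0$, then $\mu\in\N(\ball(\rho))$ for all large $\rho$. So (i) implies (ii).

Now suppose that (i) fails at the radius $\rho$, and take $\mu$ from Lemma~\ref{separate}. Let $\mu_1$ be its restriction to $\{|x|>\rho/2\}$. For $1/2<\theta<1$, let $\mu_{1,\theta}$ be the image of $\mu_1$ under $x\mapsto\theta x$, and put
$$\lambda:=\mu-\mu_1+\mu_{1,\theta}.$$
This measure is supported in $\ball(\theta\rho)$. If $2\epsilon<(1-\theta)\rho$, then $g_\epsilon*g_\epsilon*\lambda$ is supported in $\ball(\rho)$, where $\Phi*\mu$ vanishes. Therefore
$$[g_\epsilon*\mu,\,g_\epsilon*\lambda]=(-1)^m\int(\Phi*\mu)\,(g_\epsilon*g_\epsilon*\lambda)\,\dif x=0 .$$
Since $g_\epsilon*\lambda\in\M_m$ has nonnegative energy, this orthogonality gives
$$[g_\epsilon*\mu,\,g_\epsilon*\mu]\le[g_\epsilon*(\mu-\lambda),\,g_\epsilon*(\mu-\lambda)].$$
We apply (\ref{energy}) to both sides. The measure $\mu-\lambda=\mu_1-\mu_{1,\theta}$ has total mass zero. Hence the moments of order $m$ of $g_\epsilon*(\mu-\lambda)$ vanish, and there is no $Q$ term on the right. Using $Q\ge0$ on the left and $|\widehat\psi|\le1$ on the right, we obtain
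$$
\int\xi_1^{2m}\,|\widehat\psi(\epsilon\xi)|^2\,|\widehat\mu(\xi)|^2\,\dif\sigma
\le\int|\xi|^{2m}\,|\widehat{\mu_1}(\xi)-\widehat{\mu_1}(\theta\xi)|^2\,\dif\sigma .
$$
Let $\epsilon\to0$. By Fatou's lemma, $\int\xi_1^{2m}|\widehat\mu|^2\,\dif\sigma$ is bounded by the right side, for every $\theta$.

By (\ref{decay}), the integrand on the right is at most $C|\xi|^{2m}(1+|\xi|)^{1-d}$, uniformly in $\theta$. This function is $\sigma$-integrable by (\ref{moment}). Letting $\theta\to1$, dominated convergence gives $\int\xi_1^{2m}|\widehat\mu|^2\,\dif\sigma=0$. So the Fourier transform of the nonzero measure $g_1*\mu$ vanishes on $\supp\sigma$. By Lemma~\ref{periodic}, $\Phi$ is mean periodic.
\end{proof}

\subsection{The exponent is sharp}

Let $\varsigma$ be the uniform probability measure on $\sphere$. A first counterexample comes from the polyharmonic splines. In the unit ball, $\phi_{d,k}*\varsigma$ is a radial polynomial of degree at most $2k-2$. Convolution with $\varsigma$ is a bijection of the radial polynomials of any given degree, and it preserves the leading term. So there is a radial polynomial $p$ of degree at most $2k-2$ for which $(\phi_{d,k}+p)*\varsigma=0$ on $\ball(1)$. Up to sign, $\phi_{d,k}+p$ has order $k>d/2$. To reach the case $2m=d$, and the exponent in (\ref{moment}), we use Fourier--Bessel series.

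\begin{theorem}\label{sharp}
Let $2m\ge d$ and $0\le\gamma<2m+1-d$. There is a continuous radial function $\Phi$ on $\RR^d$, conditionally positive definite of order $m$ and not mean periodic, such that $\int|\xi|^\gamma\,\dif\sigma<\infty$ and $A(\ball(1),\Phi)$ is not fundamental.
\end{theorem}
\begin{proof}
Write $\Lambda_\alpha(z):=\Gamma(\alpha+1)(2/z)^\alpha J_\alpha(z)$, an even entire function with $\Lambda_\alpha(0)=1$. Let $\alpha_0=d/2-1$. Then $\Lambda_{\alpha_0}(t|\cdot|)$ is the Fourier transform of the uniform probability measure on the sphere of radius $t$, and
\begin{equation}\label{meanvalue}
\Lambda_{\alpha_0}(t|\cdot|)*\varsigma=\Lambda_{\alpha_0}(t)\,\Lambda_{\alpha_0}(t|\cdot|).
\end{equation}
Fix $0<\delta<1$ with $\gamma+\delta<2m+1-d$, and put $\alpha=\alpha_0+\delta$. Let $z_1<z_2<\cdots$ and $t_1<t_2<\cdots$ be the positive zeros of $\Lambda_{\alpha_0}$ and of $\Lambda_\alpha$. The zeros of $J_\alpha$ increase strictly with the order, and those of $J_{\alpha_0}$ and $J_{\alpha_0+1}$ interlace \cite[\S\S15.22, 15.6]{Watson}. Hence $z_n<t_n<z_{n+1}$. Both $\Lambda_{\alpha_0}(t_n)$ and $\Lambda_\alpha'(t_n)$ therefore have the sign $(-1)^n$, and
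$$c_n:=\frac{2}{t_n^{2m+1}\,\Lambda_\alpha'(t_n)\,\Lambda_{\alpha_0}(t_n)}>0 .$$

For $\Re z\ge0$ and large $|z|$ we have
\begin{equation}\label{asymptotic}
J_\alpha(z)=\sqrt{\frac{2}{\pi z}}\Bigl(\cos\bigl(z-\tfrac{\alpha\pi}2-\tfrac\pi4\bigr)+O\bigl(e^{|\Im z|}/|z|\bigr)\Bigr).
\end{equation}
The phases of $J_\alpha$ and $J_{\alpha_0}$ differ by $\delta\pi/2$. It follows that $t_n\asymp n$, $|\Lambda_\alpha'(t_n)|\asymp n^{-\alpha-1/2}$ and $|\Lambda_{\alpha_0}(t_n)|\asymp n^{-\alpha_0-1/2}$. Thus $c_n\asymp n^{d-2+\delta-2m}$, and $\sum c_nt_n^\gamma<\infty$.

For $0\le r\le1$, consider the odd meromorphic function
$$F(z):=\frac{\Lambda_{\alpha_0}(rz)}{z^{2m+1}\Lambda_\alpha(z)}$$
on the circles $|z|=(n+\alpha/2+1/4)\pi$. There $|\Lambda_\alpha(z)|\ge c|z|^{-\alpha-1/2}e^{|\Im z|}$ by (\ref{asymptotic}), while $|\Lambda_{\alpha_0}(rz)|\le e^{|\Im z|}$. Since $\alpha+1/2<m+1/2\le2m$, the integrals of $F$ over these circles tend to $0$. Summing the residues gives
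\begin{equation}\label{residues}
q(r)+\sum_{n\ge1}c_n\,\Lambda_{\alpha_0}(t_n)\,\Lambda_{\alpha_0}(t_nr)=0\qquad(0\le r\le1).
\end{equation}
Here $q(r)$, the residue at $0$, is the coefficient of $z^{2m}$ in $\Lambda_{\alpha_0}(rz)/\Lambda_\alpha(z)$. It is an even polynomial whose leading term is a positive multiple of $(-1)^mr^{2m}$.

Let $p$ be the radial polynomial with $p*\varsigma=q(|\cdot|)$. It has the same leading term. On $\M_m$, only the part of $p(x-y)$ of degree $m$ in each variable contributes to the energy. This part is a combination, with positive coefficients, of the positive semidefinite kernels $|x|^{2i}|y|^{2i}(x\cdot y)^{m-2i}$. So
$$\Phi^{(\delta)}:=p+\sum_{n\ge1}c_n\,\Lambda_{\alpha_0}(t_n|\cdot|)$$
is conditionally positive definite of order $m$. By (\ref{meanvalue}) and (\ref{residues}), $\Phi^{(\delta)}*\varsigma=0$ on $\ball(1)$.

Finally, take distinct admissible values $\delta_1,\delta_2,\dots$ and set $\Phi=\sum_i\epsilon_i\Phi^{(\delta_i)}$. Choose the weights $\epsilon_i>0$ so small that the polynomial parts and the sums $\sum_nc_nt_n^\gamma$ are summable over $i$. Then $\Phi$ is continuous and of order $m$, $\int|\xi|^\gamma\,\dif\sigma<\infty$, and $\varsigma\in\N(\ball(1))$. The support of $\sigma$ contains the spheres of radii $t_1(\delta_i)$, which are distinct and lie in $(z_1,z_2)$. These radii accumulate, so $\Phi$ is not mean periodic.
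\end{proof}

\subsection{The logarithmic kernels}

For $|x|^{2j}\log|x|$, condition (\ref{moment}) holds only when $d\ge4$. A dilation identity of Pohozaev type covers every dimension.

\begin{proposition}\label{log}
Let $\Phi=|x|^{2j}\log|x|$ with $j\ge1$. Then $A(\ball(\rho),\Phi)$ is fundamental for all $\rho>0$ and $d\ge1$.
\end{proposition}
\begin{proof}
Suppose not, and take $\mu$ from Lemma~\ref{separate}. For $0\le i\le j$ we have $\Delta^i\Phi=|x|^{2(j-i)}(a_i\log|x|+b_i)$ with $a_i>0$. If $i<j$, the function $\Psi=\Delta^i\Phi$ is continuously differentiable, and $\Psi*\mu$ vanishes on $\ball(\rho)$ together with its gradient. Hence
$$\iint(x-y)\cdot\nabla\Psi(x-y)\,\dif\mu(x)\,\dif\mu(y)=2\int x\cdot\nabla(\Psi*\mu)\,\dif\mu=0 .$$
Since $x\cdot\nabla\Psi=2(j-i)\Psi+a_i|x|^{2(j-i)}$, we obtain
\begin{equation}\label{pohozaev}
\iint|x-y|^{2n}\,\dif\mu(x)\,\dif\mu(y)=0\qquad(1\le n\le j).
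\end{equation}
The mean of $|\widehat\mu|^2$ over the sphere $|\xi|=t$ is $\iint\Lambda_{\alpha_0}(t|x-y|)\,\dif\mu\,\dif\mu$, and by (\ref{pohozaev}) it equals $\widehat\mu(0)^2+O(t^{2j+2})$. If $\widehat\mu(0)=0$, then $\mu\in\M_{j+1}$. As $[\mu,\mu]=0$, this contradicts Lemma~\ref{periodic}. So $\widehat\mu(0)\ne0$, and by (\ref{product}) the measure $\mu$ is radial. Now (\ref{pohozaev}) with $n=1$ gives $\int|x|^2\,\dif\mu=0$.

Let $\eta$ be the image of $\mu$ under $x\mapsto x\cdot\omega$, which is the same for every unit vector $\omega$. We have shown that
\begin{equation}\label{eta}
\int\dif\eta\neq0,\qquad\int t^2\,\dif\eta(t)=0 .
\end{equation}
The case $i=j$ shows that $\log|\cdot|*\mu$ is constant in the open ball. Let $\varphi$ be an even test function on $(-\rho,\rho)$ with integral zero. By the Paley--Wiener theorem there is a radial test function $w$, supported in the open ball, with $\widehat w(\xi)=\widehat\varphi(|\xi|)$. Its image under each map $x\mapsto x\cdot\omega$ is $\varphi$. Since $\log|x|-\int\log|x\cdot\omega|\,\dif\omega$ is constant,
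$$0=\iint\log|x-y|\,w(x)\,\dif x\,\dif\mu(y)=\iint\log|r-t|\,\varphi(r)\,\dif r\,\dif\eta(t).$$
So the even function $\log|\cdot|*\eta$ is constant almost everywhere on $(-\rho,\rho)$. For the Chebyshev polynomial $T_2(t)=2t^2-1$, there is the classical formula
$$\int_{-\rho}^{\rho}\log|r-t|\,\frac{T_2(r/\rho)}{\sqrt{\rho^2-r^2}}\,\dif r=-\frac\pi2\,T_2(t/\rho)\qquad(|t|\le\rho).$$
The weight in this integral has mean zero. Integrating against $\eta$ gives $\int T_2(t/\rho)\,\dif\eta(t)=0$, which contradicts (\ref{eta}).
\end{proof}

In particular, the failure of density on certain spheres, found in \cite[Section 3.2]{HL}, does not carry over to the balls they bound.

\section{Conclusion}

For conditionally positive definite radial functions, the answer to (\ref{problem}) depends on the order and the dimension. If $2m<d$, mean periodicity is the only obstruction. If $2m\ge d$, it remains the only one under (\ref{moment}). Otherwise it is the only one apart from at most $\dim\Pi_{m-1}$ radii, and such radii can occur.

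The usual radial basis functions all have the property in (\ref{problem}), in every dimension where they are conditionally positive definite. For the powers this is Theorem~\ref{powers}, and for the logarithmic kernels it is Proposition~\ref{log}. The multiquadrics $(1+r^2)^\beta$, $\beta\ne0,1,2,\dots$, have up to sign a measure $\sigma$ with a positive, exponentially decaying density \cite[Chapter 8]{Wendland}, so Theorem~\ref{main} applies. It also applies, with $m=0$, to the Gaussian, Mat\'ern and Wendland functions. By Theorem~\ref{solvable}, each of these functions interpolates without a polynomial term at every sufficiently dense subset of a ball.

Two questions are not settled here. We have not treated radial functions that fail to be conditionally positive definite of any order. We also do not know whether Theorem~\ref{main} holds with the ball replaced by an arbitrary convex body. Corollary~\ref{nested} gives density on all but finitely many dilates of such a body, but the estimate (\ref{decay}), which removes the remaining ones, depends on rotational symmetry.

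\end{document}
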